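\documentclass{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.75,top=3cm,bottom=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}%
\fontseries{m}\fontshape{n}\selectfont Sh}}

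\begin{document}
\title{A short proof of Wittenberg's theorems\\ on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wittenberg deduced from Schinzel's hypothesis and the finiteness of
Tate--Shafarevich groups of elliptic curves that the Hasse principle holds for
smooth intersections of two quadrics in $\P^n$, $n\geq5$, and for most quartic
del Pezzo surfaces with only constant Brauer classes. We give a short and
complete proof of both results, by an explicit descent via $2$-isogeny. It covers
every quartic del Pezzo surface with only constant Brauer classes that lies on a
singular quadric defined over the ground field. For $n\geq5$ it needs the
finiteness assumption over the ground field only.
\end{abstract}

\section*{Abridged version}

A del Pezzo surface of degree $4$ over a number field $k$ is the base locus of a
pencil of quadrics in $\P^4_k$, five members of which are singular. We prove the
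following statements, under Schinzel's hypothesis and the assumption that
elliptic curves over $k$ have finite Tate--Shafarevich groups.

\begin{thmA}
Let $X$ be a del Pezzo surface of degree $4$ over $k$ with $\Br(X)/\Br(k)=0$. If
one of the five singular quadrics containing $X$ is defined over $k$, the Hasse
principle holds for $X$.
\end{thmA}

\begin{thmB}
For $n\geq5$, the Hasse principle holds for every smooth intersection of two
quadrics in $\P^n_k$.
\end{thmB}

Theorem A is Wittenberg's \cite[Th\'eor\`eme 2.2]{Wit06} without his further
conditions on the discriminants of the singular quadrics. Theorem B is
\cite[Th\'eor\`eme 3.1]{Wit06}, where finiteness is assumed over all number
fields.

The simplification comes from fixing at the outset one smooth quadric containing
the surface $X$. We choose it to contain lines over all completions, and to be
general in a Galois-theoretic sense. Its tangent hyperplanes through the vertex
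of the rational singular quadric cut out curves of genus $1$ on $X$, whose
Jacobians have the form
\[
y^2=x(x^2-2mx+AB),\qquad m^2-AB=\text{constant}\cdot D .
\]
Here $A$, $B$, $D$ are irreducible polynomials in the parameters, whatever the
Galois action on the other four singular quadrics. When they take prime values,
the two Selmer groups of the $2$-isogeny are bounded by the kernel and the
cokernel of a single linear map. Auxiliary primes dividing $B$ kill the cokernel,
and auxiliary primes dividing $D$ shrink the kernel. The $2$-torsion of the
Tate--Shafarevich group is then left with at most two elements, so it vanishes by
Cassels' theorem.

\section{Notation}

Throughout, $k$ is a number field and $\Gamma=\Gal(\kbar/k)$. For a place $v$ we
put $G_v=k_v^*/k_v^{*2}$. If $v$ is finite, $\O_v$ is its ring of integers,
$\F_v$ its residue field, $\pi_v$ a uniformiser and $v(\cdot)$ the normalised
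valuation. The letter $S$ denotes a finite set of places containing the
archimedean ones, and $\O_S$ is the ring of $S$-integers. Intersections of two
quadrics have codimension $2$. We write $\Br(X)/\Br(k)$ for the quotient of
$\Br(X)$ by the image of $\Br(k)$.

\emph{Schinzel's hypothesis} is the following conjecture. Let
$g_1,\dots,g_r\in\Z[t]$ be irreducible over $\Q$, with positive leading
coefficients, and suppose that no prime divides all values of their product on
$\Z$. Then the $g_i(t)$ are simultaneously prime for infinitely many integers
$t>0$.

We use freely the Hasse--Minkowski theorem, the product formula for Hilbert
symbols, Chebotarev's theorem, the Lang--Weil estimate and Hensel's lemma. We
also need the following classical facts.

\begin{itemize}
\item[(F1)] (Dirichlet.) Given an element of $\prod_{v\in S}G_v$, infinitely many
maximal ideals of $\O_S$ have a generator mapping to it.

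\item[(F2)] (Hilbert.) An irreducible polynomial depending on parameters stays
irreducible when these are specialised outside a thin set. A thin subset of
$\Q^N$ has density zero in any lattice. The complement of a thin subset of
$\P^N(k)$ is dense in $\prod_{v\in S}\P^N(k_v)$. See \cite[Chapter 3]{Ser}.

\item[(F3)] Let $f,g$ be quadratic forms in four variables such that $\det(tf-g)$
is a separable cubic. Then $f=g=0$ is a smooth curve of genus $1$, with Jacobian
$y^2=\det(tf-g)$. See \cite{AKM}.

\item[(F4)] (Descent via $2$-isogeny; see \cite[X.4]{Sil} and \cite{Cas65}.) For
$d(m^2-d)\neq0$, consider the $2$-isogenous curves
\[
E=E(m,d)\colon\ y^2=x\bigl((x-m)^2-d\bigr),\qquad E'=E\bigl(-2m,\,4(m^2-d)\bigr).
\]
Over any extension $K$ of the ground field, $(x,y)\mapsto x$ and
$(0,0)\mapsto m^2-d$ define a homomorphism $\delta\colon E(K)\to K^*/K^{*2}$. It
is a connecting map in Galois cohomology, so it takes traces to norms. Let
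$\delta'$ be the same map for $E'$. The groups $W_v=\delta E(k_v)$ and
$W'_v=\delta'E'(k_v)$ are exact annihilators of each other for the Hilbert
symbol. They are locally constant in $(m,d)$: neither can shrink under a small
perturbation, so by duality neither can grow. They consist of classes of units if
$v$ is odd, $m\in\O_v$ and $d,m^2-d\in\O_v^*$. For $m,d\in k$, let $\Sel$
(resp.\ $\Sel'$) be the group of classes in $k^*/k^{*2}$ that lie in every $W_v$
(resp.\ $W_v'$). There is an exact sequence
\[
0\to\Sel'/\delta'E'(k)\to\Sha(E)[2]\to\Sel/\delta E(k).
\]

\item[(F5)] (Cassels \cite{Cas62}.) If $\Sha(E)$ is finite, the order of
$\Sha(E)[2]$ is a square.
\end{itemize}

\section{Del Pezzo surfaces of degree 4}

Let $X\subset\P^4_k$ be a smooth intersection of two quadrics. The singular
quadrics containing $X$ correspond to five distinct points $t_0,\dots,t_4$ of the
pencil, so $\Gamma$ acts on $\{0,\dots,4\}$. Each of these quadrics has rank $4$.
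Let $\eps_j\in k(t_j)^*$ represent the discriminant of the nondegenerate part of
the $j$-th one, chosen so that $\sigma(\eps_j)=\eps_{\sigma(j)}$ for
$\sigma\in\Gamma$. For a $\Gamma$-stable set $J$ of indices, put
$\eps_J=\prod_{j\in J}\eps_j\in k^*$. Call $J$ \emph{split} if $\eps_j$ is a
square in $k(t_j)$ for all $j\in J$. Our working hypothesis is:
\begin{quote}
$(*)$\quad $t_0$ is rational over $k$; and if $I\subset\{1,\dots,4\}$ is
$\Gamma$-stable and $\eps_I$ or $\eps_0\eps_I$ is a square in $k$, then $I$ or
$I^c=\{1,\dots,4\}\setminus I$ is split.
\end{quote}

\begin{proposition}\label{prop:br}
Suppose that $t_0$ is rational over $k$. Then $(*)$ holds if $\Gamma$ is
transitive on $t_1,\dots,t_4$, and also if $\Br(X)/\Br(k)=0$.
\end{proposition}

\begin{proof}
The first case is clear, as the empty set is split. In the second,
$H^1(k,\Pic X_\kbar)=0$ by the Hochschild--Serre sequence, since
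$H^3(k,\kbar^*)=0$. Hence every invariant element of $\Pic X_\kbar/2$ lifts to an
invariant element of $\Pic X_\kbar$.

The two families of planes on the $j$-th singular quadric correspond,
equivariantly, to the two square roots of $\eps_j$. They cut out classes of
conics $F_j,F'_j$ on $X_\kbar$, whose sum is the hyperplane class $H$. We have
$F_j^2=0$ and $F_i\cdot F_j=1$ for $i\neq j$.

Suppose that $I$ violates $(*)$. Take $J=I$ or $J=I\cup\{0\}$ with $\eps_J$ a
square, and put $\Lambda=\sum_{j\in J}F_j$. Each element of $\Gamma$ replaces an
even number of the terms $F_j$ of this sum by $H-F_j$. So $\Lambda$ is invariant
modulo $2$, and is congruent modulo $2$ to an invariant class $\Lambda_0$. By
assumption there are $i\in I$ and $j\in I^c$ with $F_i$ conjugate to $F_i'$ and
$F_j$ conjugate to $F_j'$. Then
$\Lambda_0\cdot F_i=\frac12\Lambda_0\cdot H=\Lambda_0\cdot F_j$. This contradicts
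$\Lambda\cdot(F_j-F_i)=1$.
\end{proof}

\begin{theorem}\label{thm:dp4}
Suppose that Schinzel's hypothesis holds and that $\Sha(E)$ is finite for every
elliptic curve $E$ over $k$. Then $(*)$ implies the Hasse principle for $X$.
\end{theorem}

With Proposition \ref{prop:br}, this gives Theorem A and cases (ii)--(iv) of
\cite[Corollaire 2.3]{Wit06}. The remaining case is contained in the next
statement.

\begin{corollary}\label{cor}
Suppose that Schinzel's hypothesis holds and that elliptic curves over number
fields have finite Tate--Shafarevich groups. If $\Gamma$ is $2$-transitive on
$t_0,\dots,t_4$, the Hasse principle holds for $X$.
\end{corollary}

Colliot-Th\'el\`ene and Sansuc conjectured that $\Br(X)/\Br(k)=0$ alone implies
the Hasse principle. Swinnerton-Dyer \cite{SD95}, and then Colliot-Th\'el\`ene,
Skorobogatov and Swinnerton-Dyer \cite{CSS98}, treated general diagonal surfaces
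under the two assumptions made here. The proofs of the results of \cite{Wit06}
are in the monograph \cite{Wit07}. They rest on a theory of pencils of curves of
genus $1$ phrased in terms of N\'eron models, on a fibration theorem over $\P^n$
that uses a theorem of Harari, and on the computation and specialisation of a
generic ``condition (D)''. Morgan and Skorobogatov \cite{MS} treat surfaces with
$\Br(X)/\Br(k)=0$ whose points $t_j$ are all conjugate or all rational. They avoid
Schinzel's hypothesis, but assume finiteness for Jacobians of curves of genus
$2$. Their proof uses Kummer surfaces, the Harpaz--Wittenberg fibration theorem
for zero-cycles, and the variation of the Cassels--Tate pairing under quadratic
twist. None of these tools is needed below.

Corollary \ref{cor} follows by applying Theorem \ref{thm:dp4} over the quintic
field $k(t_0)$, because an intersection of two quadrics in $\P^4$ with a point of
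odd degree has a rational point \cite{Cor}. The rest of this section proves
Theorem \ref{thm:dp4}. We make its assumptions, including $(*)$, and suppose that
$X(k_v)\neq\varnothing$ for all $v$.

\subsection*{Two general lemmas}

The first lemma is a version in several variables of Serre's transfer of
Schinzel's hypothesis to number fields (cf.\ \cite[\S4]{CSD94}).

\begin{lemma}\label{lem:schinzel}
Let $f_1,\dots,f_r\in k[x_1,\dots,x_n]$ be irreducible and pairwise
non-proportional, and let $S$ be large enough in terms of the $f_i$. For $v\in S$
let $\Omega_v\subset k_v^n$ be open and nonempty, and stable under multiplication
by real numbers $\geq1$ if $v$ is archimedean. Then there is $x\in\O_S^n$, lying
in every $\Omega_v$, such that the $f_i(x)$ generate distinct maximal ideals of
$\O_S$.
\end{lemma}

\begin{proof}
Put $f=\prod f_i$ and fix $a\in k^n$ with $f(a)\neq0$. We require that $a$ and
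the $f_i$ be $S$-integral and that $f(a)\in\O_S^*$. Write
$\|u\|=\#(\O_S/u\O_S)$. By strong approximation, choose $b\in\O_S^n$ with
$f(b)\neq0$ and $b\in\Omega_v$ for all finite $v\in S$. For $y\in\O_k^n$, put
\[
g_i(t)=\|f_i(b)\|\cdot N_{k/\Q}\bigl(f_i(b+ty)/f_i(b)\bigr)\in\Q[t].
\]
We choose $y$ so that:
\begin{enumerate}
\item[(i)] for finite $v\in S$, we have $b+\O_vy\subset\Omega_v$ and
$f_i(b+ty)/f_i(b)\in1+\pi_v\O_v[t]$;
\item[(ii)] $b+y\equiv a$ modulo each $v\notin S$ lying above a prime factor of
$\|f(b)\|$;
\item[(iii)] $y\in\Omega_v$ for archimedean $v$;
\item[(iv)] the $g_i$ are irreducible and pairwise non-proportional.
\end{enumerate}
Conditions (i)--(iii) hold on a set of positive lower density, so by (F2) it is
enough to check (iv) for generic $y$. The polynomials $N_{k/\Q}\circ f_i$ on the
$\Q$-vector space $k^n$ are irreducible and pairwise non-proportional, because
over $\overline{\Q}$ the different embeddings of $k$ contribute disjoint sets of
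variables. The substitution $y\mapsto b+ty$ is invertible over $\Q[t,t^{-1}]$,
and the resulting polynomials are not divisible by $t$. They are therefore
irreducible and pairwise non-proportional in $\Q[y,t]$, hence in $\Q(y)[t]$.

Factor $N_{k/\Q}$ into local norms. By (i), we see that $g_i\in\Z[t]$ and that
$|g_i(t)|=\|f_i(b+ty)\|$ for every integer $t$ with $g_i(t)\ne0$. By (ii), the
values of $\prod g_i$ at $0$ and $1$ are coprime. Schinzel's hypothesis gives
arbitrarily large $t$ for which the $|g_i(t)|$ are distinct primes. Take
$x=b+ty$ for such a large $t$.
\end{proof}

\begin{lemma}\label{lem:image}
In \textup{(F4)}, let $v$ be odd, $m\in\O_v^*$ and $v(d)>0$. If $v(d)=1$, or if
$m$ is a square, then $W_v=1$.
\end{lemma}

\begin{proof}
Let $(x,y)\in E(k_v)$. If $v(x-m)\leq0$, then $(x-m)^2-d$ is a nonzero square, so
$\delta(x,y)=1$. If $v(x-m)>0$, then $x$ is a unit in the square class of $m$.
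This second case cannot occur when $v(d)=1$, since $y^2$ would have valuation
$1$.
\end{proof}

\subsection*{Step 1: equations}

The vertex of the quadric $t_0$ is not on $X$. So $X$ has equations
\[
q(w)=0,\qquad q'(w)=\Delta z^2,
\]
where $q,q'$ are forms in four variables and $q$ is nondegenerate. After scaling
the second equation, $\Delta$ is the discriminant of $q$. Let $\theta$ be the
$q$-self-adjoint operator that represents $q'$. Its characteristic polynomial $P$
is separable. After adding a multiple of $q$ to $q'$, we have $P(0)\neq0$.

The space of vectors $w$ is free of rank $1$ over $L=k[\theta]=k[t]/(P)$, and we
identify it with $L$. Write $u\mapsto u_j$ $(1\leq j\leq4)$ for the
$k$-homomorphisms $L\to\kbar$, and put $M=k(\theta_1,\dots,\theta_4)$. Let
$\lambda(u)$ be the coefficient of $\theta^3$ when $u$ is written in the basis
$1,\theta,\theta^2,\theta^3$. Lagrange interpolation gives
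\begin{equation}\label{eq:lagrange}
\lambda(u)=\sum_j\frac{u_j}{P'(\theta_j)},\qquad
P(t)\,\lambda\Bigl(\frac{g(\theta)}{t-\theta}\Bigr)=g(t)\quad\text{if }\deg g\leq3 .
\end{equation}
In this basis the form $\lambda(w^2)$ has determinant $1$, so $\lambda(uw^2)$ has
determinant $N_{L/k}(u)$. Since $\theta$ is self-adjoint, there is $\eps\in L^*$
with
\[
q(w)=\lambda(\eps w^2),\qquad q'(w)=\lambda(\theta\eps w^2).
\]
Rescaling $z$, we arrange that $\Delta=N_{L/k}(\eps)$.

The form $tq-q'$ has determinant $\Delta P(t)$, and over $k(\theta_j)$ it splits
off the term $(t-\theta_j)\eps_jw_j^2/P'(\theta_j)$. Dividing and putting
$t=\theta_j$, we find that the rank $4$ form $\theta_jq-q'+\Delta z^2$ has
discriminant $\eps_j$. Our two uses of the notation $\eps_j$ thus agree, with
$t_j=\theta_j$, $t_0=\infty$ and $\eps_0=\Delta$.

By Hasse--Minkowski, $q$ is isotropic. Write
$q\simeq\langle1,-1,-\alpha\Delta,\alpha'\rangle$. Fix a finite set of places
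$S_0$, containing the archimedean and dyadic ones, such that $\O_{S_0}$ is
principal, $P\in\O_{S_0}[t]$, and $\alpha$, $P(0)$, $\operatorname{disc}P$ and
$\eps$ are units outside $S_0$. We also put in $S_0$ the places with residue
field smaller than an absolute constant, needed in Lemma \ref{lem:soluble}.

Next fix a finite set of places $T$, disjoint from $S_0$, with these properties:
\begin{itemize}
\item[(T1)] $\Delta$ is a square at every $v\in T$;
\item[(T2)] if $I\subset\{1,\dots,4\}$ is $\Gamma$-stable and $\eps_I$ is a
square at every $v\in T$, then $\eps_I$ or $\Delta\eps_I$ is a square in $k$;
\item[(T3)] for $v\in T$, the equation $\eps h^2=z^2\theta^2+b\theta+c$ has a
solution $h\in\F_v[t]/(P)$, $z,b,c\in\F_v$, with $z(b^2-4z^2c)\neq0$.
\end{itemize}
Chebotarev's theorem gives (T1) and (T2) with arbitrarily large places. Property
(T3) holds at all large places by Lang--Weil, because over $\kbar$ it defines a
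nonempty open subset of the cone over $X$. If $P$ is irreducible, one may take
$T=\varnothing$.

\subsection*{Step 2: choice of a quadric}

For $s\in k^*$, put $\beta=(1-s\theta)\eps$. The surface $X$ lies on the quadric
\[
Q\colon\ \lambda(\beta w^2)+s\Delta z^2=0 .
\]

\begin{lemma}\label{lem:s}
There is $s\in k^*$, with $v(s)>0$ for all $v\in T$, such that
\begin{enumerate}
\item[\textup{(i)}] $Q$ is smooth and contains a line over every $k_v$;
\item[\textup{(ii)}] $\beta_1,\dots,\beta_4$ are independent in $M^*/M^{*2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:schinzel} to the monic irreducible factors of $P$. Take
$S\supset S_0\cup T$, and let $\Omega_v$ consist of the elements of
$\alpha k_v^{*2}$ of large absolute value. Let $x$ be the result, and put
$s=1/x$.

For $v\in S$, the element $1-s\theta$ is a square in $L\otimes k_v$. So $Q$ is
defined by a form isometric to $q\perp\langle\alpha\Delta\rangle$, which contains
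two hyperbolic planes.

For $v\notin S$, use the integral form $xq-q'+\Delta z^2$. By Hensel's lemma it
is enough that its reduction contain two hyperbolic planes. This is automatic if
the reduction has rank $5$. Otherwise $v$ divides $P_1(x)$ for some irreducible
factor $P_1$ of $P$. In the field $k[t]/(P_1)$, the element $x-\theta$ is a unit
outside $S$ except at one place $u$. This place has degree $1$ over $v$, and
$x-\theta$ is a uniformiser there. The Hilbert symbol $(\eps,(x-\theta)/\alpha)$
is trivial above $S$, where its second entry is a square. It is therefore trivial
at all places other than $u$, hence at $u$. So $\eps$ is a square modulo $u$. By
the computation in Step 1, the reduced form has rank $4$ and square discriminant.
This proves (i).

For each $j$, some place of $M$ outside $S$ has $x-\theta_j$ as a uniformiser. At
that place $x$ and the other $x-\theta_i$ are units, because $P(0)$ and
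$\operatorname{disc}P$ are. Since $\beta_i=(x-\theta_i)\eps_i/x$, this proves
(ii).
\end{proof}

We fix such an $s$ from now on.

\subsection*{Step 3: the hyperplane sections}

Let $\Sigma\subset\P(L)$ be the smooth quadric surface $\lambda(\beta h^2)=0$. We
represent its points by vectors $h$. For such a vector we can write
\[
\beta h^2=\gamma_h(\theta),\qquad\gamma_h(t)=At^2+bt+c,
\]
and we put
\[
B=A+bs+cs^2,\qquad D=b^2-4Ac .
\]
Thus $A,B,D$ are forms in $h$ of degrees $2,2,4$. The equation
$\lambda(\beta hw)=0$ defines the tangent plane $\Pi_h$ to $\Sigma$ at $h$. It
also defines a hyperplane section $C_h$ of $X$. This is the double cover
$\Delta z^2=q'(w)$ of the conic $K_h=\Pi_h\cap\{q=0\}$.

The restriction of a form with matrix $G$ to the kernel of a row vector $l$ has
determinant $\det(G)\cdot lG^{-1}l^{\mathsf T}$, in a basis depending only on
$l$. By \eqref{eq:lagrange},
\begin{equation}\label{eq:det}
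\det\bigl((tq-q')|_{\Pi_h}\bigr)
=\Delta P(t)\,\lambda\Bigl(\frac{\beta^2h^2}{(t-\theta)\eps}\Bigr)
=\Delta(1-st)\gamma_h(t).
\end{equation}
In particular $K_h$ has determinant $-\Delta sA$. If $ABD\neq0$, then by (F3) the
curve $C_h$ is smooth of genus $1$, with Jacobian
\[
E_h\colon\ y^2=(1-st)\gamma_h(t).
\]
Putting $x=A(1-st)$ and multiplying $y$ by $sA$ identifies $E_h$ with $E(m,d)$,
where
\begin{equation}\label{eq:md}
m=A+bs/2,\qquad d=s^2D/4,\qquad m^2-d=AB .
\end{equation}
We write $W_v(h)$ and $W'_v(h)$ for the corresponding groups in (F4).

\begin{lemma}\label{lem:divisors}
The divisors $A=0$, $B=0$ and $D=0$ on $\Sigma$ are distinct and integral. The
first two are smooth curves of genus $1$. The third is geometrically a union of
eight lines.
\end{lemma}

\begin{proof}
They are distinct because over $\kbar$ every nonzero polynomial of degree $\leq2$
is a $\gamma_h$. We have $A=\lambda(\theta\beta h^2)$, and \eqref{eq:lagrange}
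gives $B=s^3P(1/s)\,q(h)$. So the first two divisors are
$\lambda(uh^2)=\lambda(\theta uh^2)=0$, with $u=\beta$ and $u=\eps$ respectively.
They are smooth as $P$ is separable.

For each square root $\rho$ of $\beta$ in $L\otimes\kbar$, the form $D$ vanishes
on the line spanned by $1/\rho$ and $\theta/\rho$. This line determines $\rho$ up
to sign, since a polynomial of degree $\leq1$ with values $\pm1$ at all
$\theta_j$ is constant. We obtain eight lines, which exhaust the divisor $D=0$ as
it has degree $8$. They are conjugate by Lemma \ref{lem:s}(ii).
\end{proof}

\begin{lemma}\label{lem:soluble}
Let $v\notin S_0$ be a place at which $s$ is integral and $\beta$ is a unit. Let
$h\in\O_v[\theta]$ lie on $\Sigma$, with $v(D)\leq1$. If $sA$ is a unit, or if
$\Delta$ is a square in $k_v$, then $C_h(k_v)\neq\varnothing$.
\end{lemma}

\begin{proof}
The vector $h$ is primitive, so \eqref{eq:det} holds in an $\O_v$-basis. Work in
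the reduction of $\Pi_h$, over $\overline{\F}_v$. Since this is a tangent plane
to the smooth reduction of $\Sigma$, the conic $q-sq'=0$ in it consists of two
distinct lines through $h$.

Suppose that $q'$ restricts to the square of a linear form on both lines. Choose
these linear forms to agree at $h$. They then extend to a linear form on the
plane, so $\tau(q-sq')-q'$ has rank $\leq1$ for some $\tau$. Lift $\tau$ to an
unramified extension of $\O_v$, and consider the polynomial in $y$
\[
\det\bigl(((\tau+y)(q-sq')-q')|_{\Pi_h}\bigr).
\]
Its constant term is divisible by $\pi_v^2$, and its linear term by $\pi_v$. By
\eqref{eq:det}, it is $\Delta$ times the value of the binary form $(A,b,c)$ at
$(\tau+y,\,1+s(\tau+y))$. So it is a quadratic with discriminant $\Delta^2D$.
This gives $v(D)\geq2$, a contradiction.

Hence $q'$ has two distinct zeros on one of the lines, and one of these zeros is
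not $h$. At that point the differentials of $q-sq'$ and $q'$ are independent. So
$q'$ has a simple zero at a smooth point of the reduction of $K_h$.

This reduction is a plane section of the smooth quadric $q=0$. By hypothesis it
is a smooth conic or a pair of lines defined over $\F_v$. The double cover
$\Delta z^2=q'$ of the component that carries the simple zero is geometrically
integral, of genus $\leq1$. As $\F_v$ is large, it has an $\F_v$-point with
$z\neq0$ above a smooth point of the reduction of $K_h$. This point lifts to
$C_h(k_v)$.
\end{proof}

\subsection*{Step 4: local choices}

Call a vector $h\in L\otimes k_v$ on $\Sigma$ \emph{admissible} if $ABD\neq0$ and
$C_h(k_v)\neq\varnothing$. For $I\subset\{1,\dots,4\}$ put
$\beta_I=\prod_{j\in I}\beta_j$. When $I$ is $\Gamma$-stable, put
\[
\kappa_I=(\beta_I,\#I)\in k^*/k^{*2}\times\Z/2 .
\]

\begin{lemma}\label{lem:local}
\leavevmode
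\begin{enumerate}
\item[\textup{(a)}] There is an admissible $h$ at every place $v$.
\item[\textup{(b)}] For $v\in T$, there is one with $W_v(h)=1$ and $A$ a square.
\item[\textup{(c)}] For almost all $v$, there is one with $W_v(h)=G_v$.
\item[\textup{(d)}] Let $(e,\nu)\in k^*/k^{*2}\times\Z/2$ be different from all
$\kappa_I$. For infinitely many $v$, there is one with $W_v(h)=1$, with $A$ a
unit, and with $eA^\nu$ the class of a nonsquare unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $(w,z)\in X(k_v)$ with $z\neq0$. By Lemma \ref{lem:s}(i) and Witt's
theorem, some $k_v$-line of $Q$ passes through this point. It meets $z=0$ in a
point of the conic $\{h\in\Sigma:\lambda(\beta hw)=0\}$. This conic is smooth,
because $\lambda(\beta w^2)=-s\Delta z^2\neq0$. So it has infinitely many
$k_v$-points $h$, and each $C_h$ contains $(w,z)$. By Lemma \ref{lem:divisors},
only finitely many of them satisfy $ABD=0$.

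(b) Since $v(s)>0$, the solution in (T3) lifts to an integral $h$ on $\Sigma$.
Then $A,B,m$ are square units and $D$ is a unit. Lemma \ref{lem:soluble} applies
by (T1), and Lemma \ref{lem:image} applies by \eqref{eq:md}.

(c) For almost all $v$, the smooth curve $B=0$ has an $\F_v$-point with
$AD\neq0$. Lift it to $h$ on $\Sigma$ with $v(B)=1$. Then $h$ is admissible by
Lemma \ref{lem:soluble}. Lemma \ref{lem:image}, applied to $E'=E(-2m,4AB)$, gives
$W'_v(h)=1$. Hence $W_v(h)=G_v$.

(d) Fix a square root $\rho$ of $\beta$ in $L\otimes\kbar$, and let $\chi$ be the
quadratic character of $e$. We claim that there are $\sigma\in\Gamma$ and
$\eta=\pm1$ with
\[
\sigma\rho=\eta\rho,\qquad\chi(\sigma)\neq\eta^\nu .
\]
Suppose not. Then $\chi$ is trivial on the stabiliser of $\rho$, so $e$ is a
square in $M(\rho_1,\dots,\rho_4)$. By Kummer theory and Lemma \ref{lem:s}(ii),
$e=\beta_I$ in $M^*/M^{*2}$ for a unique $I$, which is $\Gamma$-stable by
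uniqueness. By the same lemma, $\Gal(\kbar/M)$ is transitive on the square roots
of $\beta$. An element of it sending $\rho$ to $-\rho$ shows that
$\nu\equiv\#I \pmod 2$. The character of $e\beta_I$ is trivial on
$\Gal(\kbar/M)$. It is also trivial on the stabiliser of $\rho$, which fixes
$\prod_{j\in I}\rho_j$. By transitivity these two subgroups generate $\Gamma$. So
$(e,\nu)=\kappa_I$, and this contradiction proves the claim.

Let $v$ be a large place with Frobenius $\sigma$ in
$M(\rho_1,\dots,\rho_4,\sqrt e)$. Choose $a\in\O_v^*$ with quadratic residue
symbol $\eta$. Then $\sqrt a\,\rho$ is fixed by Frobenius, so $a\beta$ is the
square of a unit of $\O_v[\theta]$. So is $\theta^2-\pi_v$, because $\theta$ is a
unit. Hence there is $h\in\O_v[\theta]$ with
\[
\beta h^2=a(\theta^2-\pi_v).
\]
It lies on $\Sigma$, with $A=m=a$, $B=a(1-\pi_vs^2)$ and $D=4a^2\pi_v$. Lemmas
\ref{lem:soluble} and \ref{lem:image} show that $h$ is admissible and that
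$W_v(h)=1$. The residue symbol of $ea^\nu$ is $\chi(\sigma)\eta^\nu=-1$.
\end{proof}

By (a) and Hasse--Minkowski, $\Sigma$ has rational points, and they are Zariski
dense. Choose one, $h_0$, with $ABD\neq0$. In suitable coordinates, $\Sigma$ is
$y_0y_3=\varphi(y_1,y_2)$ and $h_0=(0,0,0,1)$. Put
\[
\psi(x_0,x_1,x_2)=\bigl(x_0^2,\ x_0x_1,\ x_0x_2,\ \varphi(x_1,x_2)\bigr).
\]
This maps $\{x_0\neq0\}\subset\P^2$ isomorphically onto an open subset of
$\Sigma$, and contracts the line $x_0=0$ to $h_0$. So the forms $A\circ\psi$,
$B\circ\psi$, $D\circ\psi$ are prime to $x_0$. By Lemma \ref{lem:divisors}, they
are irreducible and pairwise non-proportional.

Let $S\supset S_0\cup T$ be so large that Lemma \ref{lem:schinzel} applies to
these three forms, that $\psi$ has coefficients in $\O_S[\theta]$, and that $s$
and $\beta$ are units outside $S$. Choose an admissible $h_v$ for each $v\in S$,
using Lemma \ref{lem:local}(b) when $v\in T$. As $\O_S$ is principal,
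$U_S=\O_S^*/\O_S^{*2}$ is the group of square classes with even valuation outside
$S$. Consider the $\F_2$-linear map
\[
\Phi\colon U_S\times\Z/2\longrightarrow\bigoplus_{v\in S}G_v/W_v(h_v),\qquad
(e,\nu)\longmapsto\bigl(eA(h_v)^\nu\bigr)_{v\in S}.
\]

\begin{lemma}\label{lem:phi}
After adding finitely many places $v$ to $S$, with suitable admissible $h_v$, the
map $\Phi$ is surjective and every element of its kernel is some $\kappa_I$.
\end{lemma}

\begin{proof}
Take any element of the target. By (F1), it is the image of a generator of a
prime $v\notin S$ to which Lemma \ref{lem:local}(c) applies. Add $v$ to $S$, with
$h_v$ given by (c). The target is unchanged, and the chosen element is now in the
image. Repeating this makes $\Phi$ surjective.

Now let $(e,\nu)\in\ker\Phi$ be different from all $\kappa_I$. Add a place $v$ and
a vector $h_v$ given by (d). The old source maps to unit classes in the new
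summand $G_v$. The element $(e,\nu)$ maps to the nonsquare unit class there, and
to zero in the other summands. So the image of the old source is the sum of the
old target and the unit classes of $G_v$. A generator of the prime $v$ has odd
valuation at $v$, so the new map is again surjective. The dimension of the source
has grown by $1$ and that of the target by $2$. Hence the dimension of the kernel
has dropped by $1$, and the process terminates.
\end{proof}

\subsection*{Step 5: descent}

Fix $S$ and the $h_v$ as in Lemma \ref{lem:phi}. For $v\in S$, let $\Omega_v$ be
the set of $x\in k_v^3$ such that $\psi(x)$ is admissible,
$W_v(\psi(x))=W_v(h_v)$, and $A(\psi(x))=A(h_v)$ in $G_v$. These conditions are
open and are unaffected by scaling $\psi(x)$. Since $\psi$ is birational onto
$\Sigma$, the set $\Omega_v$ is nonempty. Lemma \ref{lem:schinzel} gives
$h=\psi(x)\in\O_S[\theta]$, with $x$ in every $\Omega_v$, for which $A,B,D$
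generate distinct primes $v_A,v_B,v_D$ of $\O_S$. Put $E=E_h$.

\medskip\noindent\emph{The curve $C_h$ is everywhere locally soluble.}
This holds on $S$ by construction, and outside $S\cup\{v_A\}$ by Lemma
\ref{lem:soluble}. So the conic $K_h$ has points at all places other than $v_A$,
hence also at $v_A$ by the product formula. Its determinant $-\Delta sA$ has
valuation $1$ there, so its reduction is a pair of rational lines. These lie on
$q=0$, so $\Delta$ is a square at $v_A$. Lemma \ref{lem:soluble} now applies at
$v_A$ too.

\medskip
By \eqref{eq:md} and Lemma \ref{lem:image}, we have
\[
W_{v_D}=1,\qquad W'_{v_A}=1,\qquad W'_{v_B}=1 .
\]
At the places outside $S\cup\{v_A,v_B,v_D\}$, the groups $W_v$ and $W'_v$ consist
of unit classes. Also $\delta(0,0)=AB$ and $\delta'(0,0)=D$.

\medskip\noindent\emph{The group $\Sel'$ is generated by $D$.}
Let $\xi\in\Sel'$. Multiplying by $D$ if necessary, we may assume that
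$\xi\in U_S$. Consider the character $(g_v)\mapsto\prod_{v\in S}(\xi,g_v)_v$ of
$\bigoplus_{v\in S}G_v$. It is trivial on each $W_v$, by (F4). By the product
formula it is trivial on $U_S$, and also on $A$, because $\xi$ is a square at
$v_A$. As $\Phi$ is surjective, the character is trivial. So $k(\sqrt\xi)/k$ is
split on $S$ and unramified elsewhere. Since $\O_S$ is principal, class field
theory gives $\xi=1$.

\medskip\noindent\emph{The group $\Sel/\delta E(k)$ has order at most $2$.}
Let $\xi\in\Sel$. Multiplying by $AB$ if necessary, we may assume that
$\xi=eA^\nu$ with $e\in U_S$. Then $(e,\nu)\in\ker\Phi$. So for some
$\Gamma$-stable $I$, the class $\xi$ equals
\[
\xi_I=\prod_{j\in I}A\beta_j .
\]
At $v\in T$, we have $W_v=1$, the element $A$ is a square, and
$\beta\equiv\eps$ modulo $\pi_v$. Hence $\eps_I$ is a square at every $v\in T$.
By (T2) and $(*)$, either $I$ or $I^c$ is split.

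Let $J$ be a split subset of $\{1,\dots,4\}$. For $j\in J$, the element
$(1-s\theta_j)\gamma_h(\theta_j)=(1-s\theta_j)^2\eps_jh_j^2$ is a square in
$k(\theta_j)$. So $E$ has a $k(\theta_j)$-point with $t=\theta_j$. Its image
under $\delta$ is $A(1-s\theta_j)$, which equals $A\beta_j$ modulo squares.
Taking traces, one for each orbit in $J$, we get $\xi_J\in\delta E(k)$. Since
$\xi_I\xi_{I^c}=N_{L/k}(\beta)$ modulo squares, $\xi$ lies in $\delta E(k)$ or in
$N_{L/k}(\beta)\,\delta E(k)$.

\medskip
By (F4), $\Sha(E)[2]$ has order at most $2$. By (F5), it is zero. The class of
$C_h$ lies in $\Sha(E)$, and it is killed by $4$ because $C_h$ has degree $4$. So
this class is zero. Hence $C_h$, and therefore $X$, has a rational point. This
proves Theorem \ref{thm:dp4}.\qed

\section{Smooth intersections of two quadrics in $\P^n_k$ for $n\geq5$}

\begin{theorem}\label{thm:pn}
Suppose that Schinzel's hypothesis holds and that $\Sha(E)$ is finite for every
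elliptic curve $E$ over $k$. Let $X\subset\P^n_k$, $n\geq5$, be a smooth
intersection of two quadrics with points in all completions of $k$. Then
$X(k)\neq\varnothing$.
\end{theorem}

The conclusion is known unconditionally for $n\geq8$ by Colliot-Th\'el\`ene,
Sansuc and Swinnerton-Dyer \cite{CSS87}, and for $n=7$ by Heath-Brown \cite{HB}.
A recent preprint of Wei \cite{Wei} treats $n=6$. Conditional proofs for $n\geq5$
are given in \cite{Wit07} and \cite{MS}. As in those two works, we pass to linear
sections. We take the last hyperplane tangent to a quadric of the pencil, which
avoids any extension of $k$. The theorem follows at once from Proposition
\ref{prop:br}, Theorem \ref{thm:dp4} and the following unconditional statement.

\begin{proposition}
Let $X$ be as in Theorem \ref{thm:pn}. Some linear section of $X$ is an
everywhere locally soluble del Pezzo surface of degree $4$ for which $t_0$ is
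rational over $k$ and $\Gamma$ is transitive on $t_1,\dots,t_4$.
\end{proposition}

\begin{proof}
By the Grothendieck--Lefschetz theorem, the Picard group of a smooth complete
intersection of dimension $\geq3$ is generated by the hyperplane class, in any
characteristic. So at a place of good reduction, every hyperplane section of the
reduction of $X$ is geometrically integral. By Lang--Weil and Hensel's lemma,
there is a set $S$ such that every hyperplane section of $X$ has $k_v$-points for
all $v\notin S$. For $v\in S$, the hyperplanes that meet $X$ transversally at
some $k_v$-point form a nonempty open set. By Bertini's theorem and weak
approximation, $X$ has a smooth and everywhere locally soluble hyperplane
section. We may therefore assume that $n=5$.

Over $\kbar$, let $X$ be given by $q_1=\sum x_i^2$ and $q_2=\sum a_ix_i^2$, with
$a_0,\dots,a_5$ distinct. On the generic hyperplane $\sum u_ix_i=0$, the form
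$tq_1-q_2$ has determinant
\[
g(t)=\sum_iu_i^2\prod_{j\neq i}(t-a_j)=c\prod_{l=1}^5(t-\tau_l).
\]
As $g(a_i)$ is a nonzero constant times $u_i^2$, the six coefficients of $g$
generate the field $K=\kbar(u_0^2,\dots,u_5^2)$. So $c,\tau_1,\dots,\tau_5$ are
algebraically independent, and $g$ has Galois group $\mathfrak S_5$ over $K$. The
six elements $g(a_i)=c\prod_l(a_i-\tau_l)$ are independent modulo squares in
$\kbar(c,\tau_1,\dots,\tau_5)$. This field is therefore linearly disjoint from
$\kbar(u_0,\dots,u_5)$ over $K$. So the Galois group of $g$ over
$\kbar(u_0,\dots,u_5)$ is still $\mathfrak S_5$.

For a general point $p\in\P^5$, let $Q_p$ be the quadric of the pencil through
$p$, and let $H_p$ be its tangent hyperplane at $p$. Since $Q_p\cap H_p$ is
singular, $Q_p$ gives a root of the quintic attached to $H_p$. The pair
$(H_p,Q_p)$ determines $p$. So $p\mapsto(H_p,Q_p)$ is birational onto the
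five-dimensional variety of pairs consisting of a hyperplane and a root of its
quintic. It follows that, for generic $p$, the quintic is separable and its other
four roots are conjugate. Thus, for $p\in\P^5(k)$ outside a thin set, $X\cap H_p$
is a smooth surface with the required Galois action.

By (F2), it remains to find, for each $v\in S$, one point $p\in\P^5(k_v)$ such
that $H_p$ meets $X$ transversally at a $k_v$-point, as this condition on $p$ is
open. Now let $q_1,q_2$ be equations of $X$ over $k$. Take $x\in X(k_v)$, and let
$V\simeq\P^3$ be the tangent space to $X$ at $x$. The quadrics of the pencil have
rank $\geq5$, so none contains $V$. Hence $q_1/q_2$ is a nonconstant rational
function on $V$. Choose $p\in V(k_v)$ with $q_2(p)\neq0$ at which its
differential is nonzero. Then $H_p$ is defined and does not contain $V$. It does
contain $x$, because $p$ is orthogonal to $x$ for both $q_1$ and $q_2$.
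\end{proof}

\begin{remark}
In the case used for Theorem \ref{thm:pn}, Step 5 gives $\Sel'=\langle D\rangle$
and $\Sel\subset\langle AB,N_{L/k}(\beta)\rangle$. So the $2$-Selmer group of $E$
has dimension at most $2$, while $E(k)[2]\neq0$. For $k=\Q$, Colliot-Th\'el\`ene
and Skorobogatov \cite[Theorem 1.2]{CS26} deduce the finiteness of $\Sha(E)$ for
such curves from results recently announced by OpenAI. Granting those results,
Theorem \ref{thm:pn} over $\Q$ depends on Schinzel's hypothesis alone.
\end{remark}

\section*{Acknowledgements}

The strategy of shrinking a Selmer group by auxiliary primes, and concluding by
Cassels' theorem, is Swinnerton-Dyer's \cite{SD95}. It was developed in
\cite{CSS98} and, for one rational point of order $2$, in \cite{BSD} and
\cite{Wit07}. The curves $C_h$ form a subfamily of the three-parameter family
introduced by Swinnerton-Dyer in \cite[\S6]{BSD} and used by Wittenberg. The
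proof of Lemma \ref{lem:s}(i) is an instance of the reciprocity argument of
Colliot-Th\'el\`ene, Sansuc and Serre (see \cite{CSD94}). Following a Selmer group
and its dual as one local condition changes, as in Lemma \ref{lem:phi}, is
familiar from the work of Mazur and Rubin \cite{MR} and of Harpaz \cite{Har}. The
equations of Step 1 are a variant of the classical ones used in \cite{MS}. The
second case of Proposition \ref{prop:br}, and the monodromy group in Section 3,
also follow from Propositions 2.1 and 3.2 of \cite{Wit06}. They are proved here
so that the argument does not depend on that work.

\end{document}
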